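\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{{\large \bf Multiple list colouring of 4-connected planar graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that whenever $a/m<22/5$, some $4$-connected planar triangulation is not
$(a,m)$-choosable. This answers two questions of Chappell. For the family of
triangulations that we use, the bound is exact: all its members are
$(a,m)$-choosable if and only if $a/m\ge 22/5$.
\end{abstract}

\section{Introduction}

The choice number of planar graphs has been known since the 1990s. Thomassen
\cite{Thomassen} proved that planar graphs are $5$-choosable, and Voigt \cite{Voigt}
found one that is not $4$-choosable. Smaller examples were given by Gutner
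\cite{Gutner} and Mirzakhani \cite{Mirzakhani}, and $3$-colourable ones by Voigt and
Wirth \cite{VW} and in \cite{Mirzakhani}. This paper concerns examples of higher
connectivity, for both ordinary and multiple list colouring.

Let $L$ give each vertex $w$ of a graph $G$ a set $L(w)$ of colours. An
\emph{$m$-fold $L$-colouring} $\phi$ chooses an $m$-element set
$\phi(w)\subseteq L(w)$ for every $w$, in such a way that the two ends of each edge
get disjoint sets. If such a colouring exists whenever all lists have size $a$, then
$G$ is \emph{$(a,m)$-choosable}. Thus $a$-choosable means $(a,1)$-choosable. The
\emph{strong fractional choice number} $ch_f^*(G)$ is the infimum of the reals
$\alpha$ such that $G$ is $(\lceil \alpha m\rceil,m)$-choosable for all $m\ge1$. For
a class of graphs, one takes the supremum over its members.

Tuza and Voigt \cite{TV} showed that planar graphs are $(5m,m)$-choosable for all
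$m$. In the other direction, Zhu \cite{Zhu} proved that the class of planar graphs
has strong fractional choice number at least $4+\frac29$, and Xu and Zhu \cite{XZ}
raised this to $4+\frac13$. The best bound is due to Chappell \cite{Chappell}: if
$a/m<22/5$, then some planar graph is not $(a,m)$-choosable. Chappell went on to ask
the following two questions \cite[Questions 3.5 and 3.6]{Chappell}.
\begin{itemize}
\item Is some $4$-connected planar graph not $4$-choosable?
\item For every $m$, is some $4$-connected planar graph not $(4m,m)$-choosable?
\end{itemize}

We answer both, using the following graphs. For $n\ge4$, take a cycle
$s_0s_1\cdots s_{n-1}$, with indices in $\mathbb Z_n$, and two non-adjacent vertices
$u,v$ joined to every $s_i$. Call $u,v$ the \emph{poles} and the $s_i$ the
\emph{knots}. Let $I\subseteq\mathbb Z_n$. For each $i\in I$, delete the edge
$s_is_{i+1}$ and add two adjacent vertices $x_i,y_i$, joining $x_i$ to
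$u,s_i,s_{i+1}$ and $y_i$ to $v,s_i,s_{i+1}$. The pair $x_i,y_i$ is a \emph{bead},
and the resulting graph $G(n,I)$ is a \emph{necklace}; see Figure~\ref{fig}. The
necklace is \emph{full} if $I=\mathbb Z_n$.

\begin{theorem}\label{lower}
Every necklace is a $4$-connected planar triangulation, and every full necklace is
$3$-colourable. Moreover, for positive integers $a$ and $m$:
\begin{itemize}
\item[(i)] if $a/m<22/5$, then some necklace is not $(a,m)$-choosable;
\item[(ii)] if $a/m<13/3$, then some full necklace is not $(a,m)$-choosable;
\item[(iii)] the full necklace $G(32,\mathbb Z_{32})$, which has $98$ vertices, is
not $4$-choosable.
\end{itemize}
\end{theorem}

So both questions have a positive answer, even for $3$-colourable graphs, and the best
known lower bound for planar graphs holds for $4$-connected triangulations. Our
second result shows that the two constants are exact, for every $m$.

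\begin{theorem}\label{upper}
Let $a$ and $m$ be positive integers.
\begin{itemize}
\item[(i)] If $a/m\ge22/5$, then every necklace is $(a,m)$-choosable.
\item[(ii)] If $a/m\ge13/3$, then every full necklace is $(a,m)$-choosable.
\end{itemize}
Hence the class of necklaces has strong fractional choice number $22/5$, and the class
of full necklaces has strong fractional choice number $13/3$.
\end{theorem}

The proof of Theorem~\ref{lower} is short and owes much to earlier work. The gadget
formed by two consecutive beads goes back to Gutner \cite{Gutner}. Using one gadget
for each multiple colouring of two vertices, and counting how many colours escape at
each step, is the method of \cite{Zhu,JZ,XZ,Chappell}, and the constant $22/5$ is
Chappell's. What we add is that, with non-adjacent poles and disjoint lists on them,
the gadgets can be placed around one ring without creating a separating triangle.
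Theorem~\ref{upper} needs a different argument, which carries an ordering of the
available colours from knot to knot.

\section{The proof of Theorem \ref{lower}}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,dot/.style={circle,fill=black,inner sep=1.5pt}]
\node[dot,label=above:$u$] (u) at (4.5,3) {};
\node[dot,label=below:$v$] (v) at (4.5,-3) {};
\foreach \i/\p in {0/0,1/2,2/4,3/5,4/7,5/9}{
  \node[dot] (s\i) at (\p,0) {};
  \draw (u)--(s\i)--(v);
}
\foreach \i/\j/\p in {0/1/1,1/2/3,3/4/6,4/5/8}{
  \node[dot] (x\i) at (\p,0.35) {};
  \node[dot] (y\i) at (\p,-0.35) {};
  \draw (u)--(x\i)--(y\i)--(v);
  \draw (s\i)--(x\i)--(s\j)--(y\i)--(s\i);
}
\draw (s2)--(s3);
\node[left] at (s0) {$s_0$};
\node[right] at (s5) {$s_5$};
\node[below right] at (s2) {\scriptsize $s_2$};
\node[above left] at (s3) {\scriptsize $s_3$};
\end{tikzpicture}
\caption{Six consecutive knots of a necklace, with $0,1,3,4\in I$ and $2\notin I$}
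\label{fig}
\end{figure}

\begin{lemma}\label{structure}
Every necklace is a $4$-connected planar triangulation. Every full necklace is
$3$-colourable.
\end{lemma}

\begin{proof}
The double wheel $G(n,\emptyset)$ is a plane triangulation. Inserting a bead replaces
the two triangles inside the quadrilateral $us_ivs_{i+1}$ by six triangles, so
$G(n,I)$ is a plane triangulation too.

The neighbours of $x_i$ induce the cycle $us_iy_is_{i+1}$, which has no chord. So
every triangle through $x_i$ bounds a face, and the same holds for $y_i$. Any other
triangle lies in the double wheel. As $n\ge4$ and $uv$ is not an edge, it is
$us_is_{i+1}$ or $vs_is_{i+1}$ with $i\notin I$, and it bounds a face. A plane
triangulation on at least five vertices with no separating triangle is $4$-connected.

In a full necklace, the knots, the set $\{u,y_0,\ldots,y_{n-1}\}$ and the set
$\{v,x_0,\ldots,x_{n-1}\}$ are three independent sets that cover all vertices.
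\end{proof}

Shrinking the lists cannot make a colouring easier to find. So in (i) and (ii) we may
assume that $a=4m+e$ with $0\le e<m$. For $i\ge0$, put
\[
J_i=\{im+1,\,im+2,\,\ldots,\,(i+2)m+e\}.
\]
Then $|J_i|=2m+e$ and $|J_i\cup J_{i+1}|=3m+e$.

\begin{lemma}\label{drift}
Let $t_0,\ldots,t_k$ be consecutive knots of a necklace, read in either direction,
with a bead between $t_i$ and $t_{i+1}$ for each $i<k$. Let $A,B$ be disjoint sets of
$m$ colours, none of which is an integer. Suppose that $L$ includes the following
lists, each of size $a$:
\begin{itemize}
\item $L(t_i)=A\cup B\cup J_i$ for $0\le i\le k$;
\item $L(x)=A\cup J_i\cup J_{i+1}$ and $L(y)=B\cup J_i\cup J_{i+1}$, where $x,y$ is
the bead between $t_i$ and $t_{i+1}$, and $x$ is adjacent to $u$.
\end{itemize}
If $\phi$ is an $m$-fold $L$-colouring with $\phi(u)=A$ and $\phi(v)=B$, then
$\phi(t_k)$ contains at least $m-ke$ colours of $J_0\cap J_k$.
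\end{lemma}

\begin{proof}
We have $\phi(t_i)\subseteq J_i$ for each $i$. For the bead $x,y$ between $t_i$ and
$t_{i+1}$, the sets $\phi(x)$, $\phi(y)$ and $\phi(t_i)\cup\phi(t_{i+1})$ are pairwise
disjoint subsets of $J_i\cup J_{i+1}$. Hence $|\phi(t_i)\cup\phi(t_{i+1})|\le m+e$,
that is, $|\phi(t_i)\setminus\phi(t_{i+1})|\le e$. Summing over $i$ gives
$|\phi(t_0)\setminus\phi(t_k)|\le ke$. The other colours of $\phi(t_0)$ lie in
$\phi(t_k)\cap J_0\cap J_k$.
\end{proof}

Give the poles disjoint lists $L(u),L(v)$, each of $a$ colours that are not integers.
Let $q=\binom am^2$, and let $(A_j,B_j)$, for $0\le j<q$, be all the possible values
of $(\phi(u),\phi(v))$.

\medskip\noindent
{\bf Proof of (i).} Let $n=6q$, and let $I$ consist of the indices congruent to
$0,1,3$ or $4$ modulo $6$. For each $j$, assign the lists of Lemma~\ref{drift}, with
$A=A_j$ and $B=B_j$, along both of the sequences
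\[
s_{6j},\,s_{6j+1},\,s_{6j+2}
\qquad\text{and}\qquad
s_{6j+5},\,s_{6j+4},\,s_{6j+3}.
\]
Every vertex now has exactly one list. Suppose that $\phi$ is an $m$-fold
$L$-colouring, and take $j$ with $\phi(u)=A_j$ and $\phi(v)=B_j$. Each of the adjacent
knots $s_{6j+2}$ and $s_{6j+3}$ uses at least $m-2e$ colours of $J_0\cap J_2$. This
set has $e$ elements, so $2(m-2e)\le e$. Thus $a/m\ge22/5$, a contradiction.

\medskip\noindent
{\bf Proof of (ii).} Take the full necklace with $n=4q$. For each $j$, assign the
lists of Lemma~\ref{drift}, with $A=A_j$ and $B=B_j$, along
$s_{4j},\ldots,s_{4j+3}$. Give the remaining beads arbitrary lists of size $a$. Since
$J_0\cap J_3=\emptyset$, an $m$-fold $L$-colouring would give $m-3e\le0$. Thus
$a/m\ge13/3$, a contradiction.

\medskip\noindent
{\bf Proof of (iii).} Here we save vertices by letting neighbouring gadgets share a
knot. Let $L(u)$ and $L(v)$ be disjoint sets of four colours, not containing $0$, $1$
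or $2$. Arrange the sixteen pairs $\{\alpha,\beta\}$ with $\alpha\in L(u)$ and
$\beta\in L(v)$ in a $4\times4$ array, with one row for each $\alpha$ and one column
for each $\beta$. Read the rows alternately forwards and backwards. This gives a
cyclic sequence $(P_j)_{j\in\mathbb Z_{16}}$ in which consecutive pairs share exactly
one colour. Put
\[
L(s_{2j})=P_{j-1}\cup P_j\cup\{0\},\qquad L(s_{2j+1})=P_j\cup\{1,2\},
\]
\[
E_{2j}=\bigl(L(s_{2j})\setminus P_j\bigr)\cup\{1\},\qquad
E_{2j+1}=\bigl(L(s_{2j+2})\setminus P_j\bigr)\cup\{2\}.
\]
If $P_j=\{\alpha,\beta\}$ with $\alpha\in L(u)$, let $L(x_i)=E_i\cup\{\alpha\}$ and
$L(y_i)=E_i\cup\{\beta\}$ for $i\in\{2j,2j+1\}$. Each $E_i$ has three colours and each
list has four.

Suppose that there is an $L$-colouring, and let $P_j$ be the pair of colours on the
poles. Then $s_{2j+1}$ has colour $1$ or $2$. If it has colour $1$, then $s_{2j}$ and
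$s_{2j+1}$ have different colours of $E_{2j}$. This leaves a single colour for the
adjacent vertices $x_{2j}$ and $y_{2j}$, which is impossible. If it has colour $2$,
the same argument applies to $s_{2j+1}$, $s_{2j+2}$ and $E_{2j+1}$. This proves
Theorem~\ref{lower}. \qed

\section{The proof of Theorem \ref{upper}}

We prove (i) and (ii) together. By shrinking the lists, we may assume that $a=4m+e$
with $1\le e\le m$. Then $5e\ge2m$ in case (i), and $3e\ge m$ in case (ii). Put
$N=2m+e$.

\begin{lemma}\label{pairs}
Let $D,D'$ be sets of the same size $d$, and let $E$ be a finite set. There are at
least $\min\{d,\,2d-|E|\}$ pairs $(c,c')\in D\times D'$, with distinct first entries
and distinct second entries, such that $|\{c,c'\}\cap E|\le1$ for each pair.
\end{lemma}

\begin{proof}
Let $K=D\cap D'\cap E$, and put $k=|K|$, $p=|D\setminus E|$ and $p'=|D'\setminus E|$.
Pair each colour of $K$ with itself. Write down $D\setminus K$ with its $p$ colours
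outside $E$ at the start, and $D'\setminus K$ with its $p'$ colours outside $E$ at the
end. Pair the colours in equal positions. Of these pairs, $\min\{d-k,\,p+p'\}$ have an
entry outside $E$. Altogether we obtain $\min\{d,\,k+p+p'\}$ suitable pairs. Finally,
$|E|\ge|(D\cup D')\cap E|=2d-p-p'-k$.
\end{proof}

Next we choose integers $1\le b_1<\cdots<b_m\le N$ such that
\begin{equation}\label{shift}
b_{i+e}\ge b_i+m\qquad(1\le i\le m-e),
\end{equation}
and, in case (i), also
\begin{equation}\label{gaps}
b_1\ge2\qquad\text{and}\qquad b_{i+1}\ge b_i+2\quad(1\le i<m).
\end{equation}
Write each $i\in\{1,\ldots,m\}$ as $i=he+r$ with $1\le r\le e$.
\begin{itemize}
\item In case (i) with $2e\ge m$, take $b_i=2i$.
\item In case (i) with $2e<m$, take $b_i=hm+2r$. Here $m=2e+r$ with $1\le r\le e/2$,
so $b_m=2m+2r\le N$.
\item In case (ii), take $b_i=hm+r$. Here $h\le2$ for every $i$, so $b_m\le N$.
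\end{itemize}
In each case the required inequalities hold.

Let $D$ be a linearly ordered set of $N$ colours. Call an $m$-subset $S$ of $D$
\emph{late} if, for every $i$, the $i$th element of $S$ has position at least $b_i$ in
$D$. Equivalently, for every $j$, the first $j$ positions hold at most
$|\{i:b_i\le j\}|$ elements of $S$. Late sets exist: take the colours in positions
$b_1,\ldots,b_m$.

Let $G$ be a necklace, which in case (ii) is full. For $0\le k\le n-1$, let $H_k$ be
the subgraph formed by the knots $s_0,\ldots,s_k$ together with, for each $i<k$, the
edge $s_is_{i+1}$ or the bead between $s_i$ and $s_{i+1}$ and its edges to these two
knots. The poles do not belong to $H_k$.

\begin{lemma}\label{string}
Suppose that $L'$ gives each knot of $H_k$ a list of size $N$, and each other vertex
of $H_k$ a list of size $3m+e$. Then $L'(s_k)$ can be ordered so that every late set
is the set of colours of $s_k$ in some $m$-fold $L'$-colouring of $H_k$.
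\end{lemma}

\begin{proof}
For $k=0$, any order will do. Let $k\ge1$. Order $D=L'(s_{k-1})$ by induction, and let
$D'=L'(s_k)$. There are two cases.

\medskip\noindent
\emph{Case 1: $s_{k-1}s_k$ is an edge.} This occurs only in case (i), so \eqref{gaps}
holds. Order $D'$ by first listing $D\cap D'$ in the reverse of its order in $D$, and
then the remaining colours. Let $T$ be a late subset of $D'$.

Fix $j$ with $1\le j\le m$. Those of the last $2j-1$ colours of $D$ that belong to
$D'$ lie in the first $2j-1$ positions of $D'$. Since $b_j\ge2j$, at most $j-1$ of
them are in $T$. So the last $2j-1$ colours of $D$ include at least $j$ colours
outside $T$.

Let $S$ consist of the last $m$ colours of $D\setminus T$. By the previous paragraph,
the $j$th element of $S$ from the end has position at least $N-2j+2$. By \eqref{gaps},
\[
b_{m+1-j}\le b_m-2(j-1)\le N-2j+2 .
\]
Thus $S$ is late. Colour $H_{k-1}$ so that $s_{k-1}$ gets $S$, and give $T$ to $s_k$.

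\medskip\noindent
\emph{Case 2: there is a bead $x,y$ between $s_{k-1}$ and $s_k$.} Apply
Lemma~\ref{pairs} to $D$, $D'$ and $E=L'(x)$. Since $2N-|E|=m+e$, we can fix exactly
$m+e$ pairs as in that lemma. Order $D'$ by first listing its $m$ unpaired colours,
and then its paired colours in the order that their partners have in $D$. A colour in
position $p>m$ of $D'$ then has a partner in position at least $p-m$ of $D$.

Let $T$ be a late subset of $D'$. For $1\le i\le m-e$, the $(e+i)$th element of $T$
has position at least $b_i+m$, by \eqref{shift}. So it has a partner, whose position
in $D$ is at least $b_i$. Let $S_0$ be the set of these $m-e$ partners. Its $i$th
element has position at least $b_i$. Form $S$ by adding to $S_0$ the last $e$ colours
of $D\setminus S_0$.

We check that $S$ is late. Consider the first $j$ positions of $D$. If they hold no
added colour, then they hold at most $|\{i:b_i\le j\}|$ elements of $S$, by the
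property of $S_0$. Otherwise, $S$ contains every colour after position $j$, and so
the first $j$ positions hold exactly $m-(N-j)$ elements of $S$. This is at most
$|\{i:b_i\le j\}|$, because at most $N-j$ of the $b_i$ exceed $j$.

Colour $H_{k-1}$ so that $s_{k-1}$ gets $S$, and give $T$ to $s_k$. The set $S\cup T$
is made up of $m-e$ of our pairs and at most $2e$ further colours. Hence
\[
|(S\cup T)\cap E|\le(m-e)+2e=m+e .
\]
At least $m+e$ colours remain at $y$, so we can colour $y$. After that, at least
$(3m+e)-(m+e)-m=m$ colours remain at $x$, and we colour $x$.
\end{proof}

It remains to colour the poles so that the ring can be cut open. Let $L$ give every
vertex of $G$ a list of size $a$.

Suppose first that $G$ has no bead. Apply Lemma~\ref{pairs} to $L(u)$, $L(v)$ and
$L(s_0)$, and use $m$ of the resulting pairs to colour $u$ and $v$. Then at least $3m$
colours remain at $s_0$, and at least $2m$ at every other knot. Colour
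$s_1,\ldots,s_{n-1},s_0$ greedily in this order.

Now suppose that $G$ has a bead. We may assume that a bead $x,y$ lies between
$s_{n-1}$ and $s_0$, with $x$ adjacent to $u$. We claim that there are $m$-sets
$A\subseteq L(u)$ and $B\subseteq L(v)$ such that
\begin{equation}\label{open}
\bigl|(L(x)\setminus A)\cup(L(y)\setminus B)\bigr|\ge4m .
\end{equation}
Let $X=L(x)\setminus L(y)$ and $Y=L(y)\setminus L(x)$, so that $|X|=|Y|$. If
$|X|\ge2m$, then $|L(x)\cup L(y)|\ge6m$, and any $A,B$ will do. Otherwise, as
$a\ge4m$, we can choose $A\subseteq L(u)\setminus X$ and then
$B\subseteq L(v)\setminus(Y\cup A)$. The set in \eqref{open} is then all of
$L(x)\cup L(y)$. This proves the claim.

Give $A$ to $u$ and $B$ to $v$. At least $N$ colours remain at each knot, and at least
$3m+e$ at each vertex of a bead. By Lemma~\ref{string}, applied to sublists of exactly
these sizes, the colouring extends to $H_{n-1}$. Only $x$ and $y$ are now uncoloured.
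Their neighbours $s_{n-1}$ and $s_0$ use at most $2m$ colours. So each of $x,y$ has at
least $m$ colours left, and by \eqref{open} they have at least $2m$ between them. Two
such sets contain disjoint $m$-subsets, and the colouring extends to $G$.

This proves (i) and (ii). The values of the strong fractional choice number follow
from these two statements and Theorem~\ref{lower}. \qed

\section{Some open questions}

A planar graph is at most $5$-connected, so one value of the connectivity is left.
Every necklace has vertices of degree $4$, and our method does not reach this case.

\begin{question}
Is there a $5$-connected planar graph that is not $4$-choosable? For some $m$, is
there one that is not $(4m,m)$-choosable?
\end{question}

Lemma~\ref{string} applies however the poles are coloured. Therefore a graph obtained
by attaching any number of strings of beads and edges to two poles, adjacent or not,
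is $(a,m)$-choosable whenever $a/m\ge22/5$. To improve Chappell's lower bound, one
needs gadgets of another shape. It is possible that none exist, but proving this would
also prove Zhu's conjecture \cite{Zhu} that planar graphs are $(9,2)$-choosable. The
poles of a necklace form a dominating set, which suggests an intermediate step.

\begin{question}
Suppose that $a/m\ge22/5$. Is every planar graph with a dominating set of size two
$(a,m)$-choosable?
\end{question}

Our bound for $3$-colourable graphs is smaller than the general one. We do not know
whether this reflects a real difference.

\begin{question}
Does the class of $3$-colourable planar graphs have strong fractional choice number
$13/3$?
\end{question}

\end{document}
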